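\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title[Difference equations near clusters of poles and turning points]
{Semiclassical asymptotics for difference equations near clusters of poles and turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}
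\begin{document}
\begin{abstract}
We consider the equation $\psi(z+h)+\psi(z-h)+v(z)\psi(z)=0$ with a meromorphic potential $v$ and a small step $h$. Near a fixed simple pole of $v$, Fedotov and Klopp expressed the leading term of its solutions through the $\Gamma$-function. We treat poles of any order, allow them to merge with one another and with any number of turning points, and obtain complete uniform expansions with exponentially small errors. Without turning points, the asymptotics are given by a product of $\Gamma$-functions. In general, they are given by a solution to an equation with a rational potential. For a simple pole with a small residue, this solution is a Gauss hypergeometric function.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the difference Schr\"odinger equation
\begin{equation}\label{main}
\psi(z+h)+\psi(z-h)+v(z)\psi(z)=0
\end{equation}
in a complex domain. The potential $v$ is meromorphic and includes the spectral parameter. The step $h>0$ tends to zero and plays the role of a semiclassical parameter. A standard example is the Maryland model~\cite{GFP}, where $v(z)=\lambda\cot(\pi z)-E$.

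For analytic potentials, the solutions to~\eqref{main} are described by the complex WKB method of Buslaev and Fedotov~\cite{BF}. Fedotov and Shchetka adapted it to bounded domains~\cite{FS1} and to $SL(2,\C)$ systems~\cite{FS2}. Near a simple turning point, the asymptotics involve Airy functions~\cite{FKA}. For related results on recurrence relations, see~\cite{WW,CL}.

A pole of $v$ generates a row of poles of $\psi$ with spacing $h$. Fedotov and Klopp~\cite[Theorem 2.2]{FK} proved that, near a simple pole at $0$, a solution having WKB behavior to the left of the pole equals $\Gamma(1-z/h)$ times an elementary factor times $1+o(1)$. This is the closest earlier result that we know. In it, the potential is fixed, and the neighborhood of the pole has to be free of turning points. For the Maryland model, this neighborhood shrinks to a point as $\lambda\to0$.

Here we remove these restrictions. The poles may have any order. They may coalesce with one another and with turning points, and our formulas hold uniformly in a fixed disk containing the whole cluster. The only limit potentials that we exclude are the constants $\pm2$. The factor $1+o(1)$ is replaced by complete expansions with exponentially small errors.

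For differential equations, one usually solves such problems by an $h$-dependent change of variable leading to a model equation. This idea is due to Cherry~\cite{Ch}; see also~\cite{Si} for multiple turning points and~\cite{KKKT,Du} for a turning point merging with a pole. A change of variable destroys the form of~\eqref{main}. We keep the variable and let the parameters of the model depend on $z$ instead.

Below, $h$ is sufficiently small, and estimates are uniform on compact subsets of the domain in question. Solutions are continued horizontally by means of the equation. We write $Tf(z)=f(z+h)$ and $\partial=d/dz$. The letters $C$ and $c$ denote positive constants, and $C(h)$ denotes a factor independent of $z$.

\section{Main results}
\subsection{Basic objects}
The {\it complex momentum} $p$ is defined by $2\cos p+v=0$. {\it Turning points} are the points where $v=\pm2$. A domain is {\it regular} if it contains neither poles nor turning points. A solution has the {\it standard behavior} in a simply connected regular domain if it is analytic there and
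\begin{equation}\label{st}
\psi(z)=\frac1{\sqrt{\sin p(z)}}\,e^{\frac ih\int_{z_0}^zp\,d\zeta+o(1)},\qquad h\to0.
\end{equation}

We call a function {\it negligible} if, on each compact set, it is $O(e^{-c/h})$ for some $c$. We write $f\approx g$ if $f-g$ is negligible. A {\it formal symbol} is a series $\sum_{k\ge0}f_k(z)h^k$ with analytic coefficients such that $|f_k|\le C^{k+1}k!$ on each compact set. A function $f(z,h)$ analytic in $z$ is a {\it symbol} with this series if, on each compact set and for every sufficiently small $\kappa>0$,
\begin{equation*}
f(z,h)=\sum_{k\le\kappa/h}f_k(z)h^k+O(e^{-c/h}),\qquad c=c(\kappa)>0.
\end{equation*}
These are the classical analytic symbols of~\cite{Sj}. We also use symbols in several variables. The subscript $0$ on a symbol denotes its leading term.

Given points $z_1,\dots,z_m$, not necessarily distinct, we set
\begin{gather*}
B(z)=\prod_{j=1}^m(z_j-z),\qquad G(z)=\prod_{j=1}^m\Gamma_h(z-z_j),\\
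\Gamma_h(z)=\sqrt{h/2\pi}\;h^{-z/h}\,\Gamma(1-z/h).
\end{gather*}
Note that $TG=G/B$.

\subsection{Poles of arbitrary order}
Let $S$ be an open rectangle with sides parallel to the axes, and let $S_-=\{z\in S:\re z<x_0\}$ contain $z_0$. Assume that $v$ is meromorphic in $S$ and takes no values in $[-2,2]$. This holds near any pole. Let $z_1,\dots,z_m$, $m\ge0$, be the poles of $v$, repeated according to their orders, and assume that none is in $S_-$.

In $S_-$, fix a branch $p$ with $\im p<0$ and, using the principal logarithm, put
\begin{equation*}
\Xi(z)=i\int_{z_0}^zp\,d\zeta-\sum_{j=1}^m(z_j-z)\bigl(\ln(z_j-z)-1\bigr).
\end{equation*}

\begin{theorem}\label{th:gamma}
The functions $\Xi$ and $\sqrt{B\sin p}=\sqrt{\sin p}\,\prod\sqrt{z_j-z}$ continue analytically to $S$, and the second one has no zeros. Every solution with the standard behavior in $S_-$ admits in $S$ the representation
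\begin{equation}\label{eq:gamma}
\psi(z)=C(h)\,G(z)\,\frac{e^{\Xi(z)/h}}{\sqrt{B(z)\sin p(z)}}\;a(z,h),
\end{equation}
where $C(h)\to1$, and $a$ is a symbol with $a_0=1$ whose series does not depend on $\psi$.

The estimates are uniform if $Bv$ and the $z_j$ depend continuously on a parameter in a compact set, provided the hypotheses hold for each of its values and~\eqref{st} is uniform. In particular, the poles may coalesce.
\end{theorem}

For $m=1$ and $z_1=0$, replacing $C(h)a$ by $1+o(1)$, one recovers the theorem of~\cite{FK}.

\begin{remark}
Exponential accuracy is the most that the hypothesis allows. Indeed, if the lower side of $S$ lies on the line $\im z=y_1$, then $(1+e^{2\pi i(z-iy_1)/h})\psi(z)$ is also a solution with the standard behavior in $S_-$.
\end{remark}

\subsection{Poles merging with turning points}\label{ss:cluster}
\subsubsection{The potentials}
Let $m\ge1$, let $B_*=(-z)^m$, and let $V_*$ be analytic near $0$. We assume only that $v_*=V_*/B_*$ is not one of the constants $\pm2$. We study all the potentials $v=V/B$ with $V$ close to $V_*$ and the $z_j$ close to $0$.

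Let $n$ be the order of vanishing of $\Delta_*=4B_*^2-V_*^2$ at $0$. Generically, $v$ has $m$ poles and $n$ turning points near $0$. The case $n=0$ is covered by Theorem~\ref{th:gamma}, so we assume that $n>0$.

We fix a sufficiently small $R>0$ and denote by $\|\cdot\|$ the supremum norm in $|z|<2R$. By analyticity, either $v_*(x)\in[-2,2]$ for all $x\in[-R,0)$, or this holds for no such $x$. So we can fix a branch $p_*$ of the momentum for $v_*$ such that $\im p_*$ is either identically zero or negative on $[-R,0)$. Let $z_0=-R/2$, and let $D_0$ be a disk centered at $z_0$ of radius less than $R/4$. In $D_0$, the standard behavior refers to the branch of the momentum close to $p_*$.

\subsubsection{The model}
Let $\Pi$ be a polynomial close to $V_*$, e.g., a Taylor polynomial of $V_*$. Fix a small $\varepsilon_1>0$ and consider the rational potentials
\begin{equation}\label{model}
U/B,\qquad U=\Pi(z)+\alpha_1+\alpha_2z+\dots+\alpha_nz^{n-1},\qquad\alpha\in\C^n,\quad|\alpha|<\varepsilon_1.
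\end{equation}
A {\it model solution} is a solution $J(z,\alpha)$ to~\eqref{main} with the potential~\eqref{model} that is analytic in $\alpha$ and has the standard behavior in $D_0$ uniformly in $\alpha$. Model solutions exist if $D_0$ and $\varepsilon_1$ are small enough, see Corollary~\ref{cor:reg}. They do not depend on $V$.

\subsubsection{The uniform asymptotics}
Now $\psi$ may have zeros, so we compare the error with the local amplitude of $\psi$. We write $\psi\simeq y$ in a disk if $\psi/G$ and $y/G$ are analytic and, everywhere in this disk,
\begin{equation*}
\left|\frac{\psi(z)-y(z)}{G(z)}\right|\le e^{-c/h}\max_{|\zeta-z|\le2h}\left|\frac{\psi(\zeta)}{G(\zeta)}\right|.
\end{equation*}
The central result of the paper is

\begin{theorem}\label{th:cluster}
There are $\varepsilon,\delta>0$ with the following property. Let $\|V-V_*\|$, $\|\Pi-V_*\|$ and all the $|z_j|$ be less than $\varepsilon$. Then, in $|z|<R$, there are symbols $\alpha(z,h)\in\C^n$ and $\phi(z,h)$ such that, for any model solution $J$ and any solution $\psi$ to~\eqref{main} with $v=V/B$ having the standard behavior in $D_0$,
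\begin{equation}\label{eq:cluster}
\frac{\psi(z)}{\psi(z_0)}\simeq e^{\phi(z,h)/h}\,\frac{J(z,\alpha(z,h))}{J(z_0,\alpha(z,h))},\qquad|z|<\delta.
\end{equation}
This disk contains all the poles and turning points of $v$ located in $|z|<R$. The symbols depend analytically on $V$, $\Pi$ and the $z_j$. The estimates are uniform in these data if the standard behavior of $\psi$ and $J$ is.
\end{theorem}

No relation between $h$ and the distances inside the cluster is assumed.

\begin{remark}\label{rem:scale}
If $v_*$ is constant, the proof works for any $R$, and one can take $\Pi=V_*$. If $v_*(0)$ is finite and different from $\pm2$, the dilation $(z,h)\to(z/R,h/R)$ with a small $R$ makes $v_*$ a small perturbation of a constant. In this case, one can therefore take $\Pi=v_*(0)B_*$, and the numerators in~\eqref{model} have degree at most $2m-1$.
\end{remark}

We do not claim that the model solutions are always classical special functions. They are in the basic case, to which we now turn.

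\subsection{A simple pole with a small residue}
Let $v(z)=\varrho/z+w(z)$, where $w$ is analytic near $0$ and $w(0)\ne\pm2$. As $\varrho\to0$, two turning points merge with the pole. Here $m=1$, $z_1=0$ and $G=\Gamma_h$. Fix $q_*$ such that $2\cos q_*+w(0)=0$ and $\im q_*\le0$, and let $p$ be the branch close to $q_*$. Put
\begin{equation*}
W(s,\nu,q)=\Gamma(1-s)\,e^{i(s+i\nu)q}\,{\mathbf F}\bigl(-s,-i\nu;1-s-i\nu;e^{-2iq}\bigr),
\end{equation*}
where ${\mathbf F}(a,b;d;x)={}_2F_1(a,b;d;x)/\Gamma(d)$, with the principal branch. For small $\beta/z$, define $P$ close to $q$ and $k$ close to $z$ by
\begin{equation}\label{Pk}
\cos P=\cos q-\frac\beta z\sin q,\qquad k=\frac{z\sin P}{\sin q}=\sqrt{z^2+2z\beta\cot q-\beta^2}.
\end{equation}

\begin{theorem}\label{th:hyp}
For $R$ small enough, there are $\varepsilon,\delta>0$ and, for $|\varrho|<\varepsilon$, symbols $A(z,h)$, $q(z,h)$ and $\beta(h)$ in $|z|<R$ such that every solution with the standard behavior in $D_0$ satisfies
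\begin{equation}\label{eq:hyp}
\psi(z)\simeq C(h)\,A(z,h)\,W\Bigl(\frac zh,\frac{\beta(h)}h,q(z,h)\Bigr),\qquad|z|<\delta.
\end{equation}
This is uniform in $\varrho$ and under small perturbations of $w$, in the sense of Theorem~\ref{th:cluster}. The series of $q$ and $\beta$ are even in $h$. The function $q_0$ is close to $q_*$ and, near the circle $|z|=R/2$,
\begin{equation}\label{lead}
\beta_0=\frac1{2\pi i}\oint_{|z|=R/2}p\,dz,\qquad P+k\,q_0'=p,\qquad A_0=\sqrt{\frac k{z\sin p}},
\end{equation}
where $P$ and $k$ are evaluated at $q=q_0(z)$, $\beta=\beta_0$.
\end{theorem}

For $\varrho=0$, one has $\beta_0=0$ and $zq_0=\int_0^zp\,d\zeta$. As $W(s,0,q)=e^{isq}$, the leading terms then give the usual WKB formula. The theorem applies to the Maryland model with $E\ne\pm2$, uniformly as $\lambda\to0$.

\subsection{Outline of the proofs}
Section~\ref{s:prelim} collects the facts on symbols that we need. In section~\ref{s:gamma}, we divide a solution by $G$ and by an exponential. This gives a system with analytic coefficients, all of whose bounded solutions are negligibly close to multiples of one symbol. Theorem~\ref{th:gamma} follows.

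In section~\ref{s:formal}, we find curves $q\mapsto\alpha(q,\beta)$, $\beta\in\C^{n-1}$, along which the model equation is compatible with a differential equation in $q$. The substitution $q=q(z)$ then formally turns its solutions into solutions to~\eqref{main} with a new potential. By the implicit function theorem, every potential $V/B$ with $V$ close to $V_*$ arises in this way. In section~\ref{s:cluster}, we justify this construction near $z_0$ and carry the error estimates into the cluster. In section~\ref{s:hyp}, we prove Theorem~\ref{th:hyp}.

\section{Preliminaries}\label{s:prelim}
The facts in this section are essentially known. We include the short proofs.

\subsection{Operations on symbols}
On a relatively compact subdomain, a formal symbol truncated at $k\le\kappa/h$ with a small $\kappa$ is a symbol. We pass from formal symbols to symbols in this way without changing the notation.

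\begin{lemma}\label{le:calc}
The following operations take symbols to symbols and act on their series by the formal rules: sums, products, composition (in particular $T^{\pm1}$), differentiation, integration, solving the Cauchy problem for a linear differential equation, and division by $h$ when the leading term is zero. Thus, formal identities built from these operations hold up to negligible errors.
\end{lemma}
\begin{proof}
For the division by $h$, this is clear. Consider one of the other operations. For complex $|t|\le r/k$, the sum $\sum_{j\le k}f_jt^j$ differs from $f_0$ by at most $C\sum_{j\ge1}(Cr)^j$. Fix a small $r$ and apply the operation to such sums. The result is analytic in $|t|\le r/k$ and bounded uniformly in $k$. Up to order $k$, its Taylor coefficients are those of the formal result $\sum F_jt^j$. The Cauchy estimates give $|F_k|\le C(k/r)^k$. They also show that, for $t=h$ and $k=\lfloor\kappa/h\rfloor$ with $\kappa\le r/2$, the Taylor remainder is $O(2^{-k})$. Finally, a negligible change of the data changes the result negligibly.
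\end{proof}

\subsection{A Banach algebra of formal symbols}
We use modified Nagumo norms, as in~\cite{CRSS}. Let $d(z)=\min(R-|z|,R/2)$ and $\|f\|_k=\sup_{|z|<R}|f(z)|d(z)^k$. Let $\cA$ be the space of series $f=\sum f_k(z)\hbar^k$, with $f_k$ analytic in $|z|<R$, for which the norm $\sum\|f_k\|_k/k!$ is finite. We denote by $\cC$ the subspace of series independent of $z$, and we give $\cA^1=\{f\in\cA:f'\in\cA\}$ the graph norm.

\begin{lemma}\label{le:alg}
The spaces $\cA$, $\cA^1$ and $\cC$ are Banach algebras. The operators $\hbar\partial$, $f\mapsto f(0)$ and $f\mapsto(f-f(0))/z$ are bounded in $\cA$. For $s>0$, the operator $z\partial+s$ is an isomorphism of $\cA^1$ onto $\cA$.
\end{lemma}
\begin{proof}
The first statement follows from $k!\,l!\le(k+l)!$. The Cauchy estimate in the disk of radius $d(z)/(k+1)$ centered at $z$ gives $\|f'\|_{k+1}\le e(k+1)\|f\|_k$. So $\hbar\partial$ is bounded. Evaluation at $0$ does not increase $\|\cdot\|_k$. The quotient $(f-f(0))/z$ is estimated directly for $|z|\ge R/2$, and by the maximum principle for $|z|\le R/2$, where $d$ is constant. Finally, the analytic solution to $zg'+sg=f$ is $g(z)=\int_0^1t^{s-1}f(tz)\,dt$. It belongs to $\cA$ since $d(tz)\ge d(z)$, and so does $g'=(f-sg)/z$.
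\end{proof}

We put $h=\tau\hbar$, where $\tau$ is an auxiliary parameter. For any fixed $\tau>0$, the elements of $\cA$ are formal symbols in $|z|<R$. Conversely, a formal symbol defined near $|z|\le R$ belongs to $\cA$ for small $\tau$.

By Lemma~\ref{le:alg}, the formal shift $T=e^{\tau\hbar\partial}$ is bounded in $\cA$ and in $\cA^1$, and the operators $(T^{\pm1}-1)/h$ are bounded from $\cA^1$ to $\cA$. All are entire in $\tau$. At $\tau=0$, they equal $1$ and $\pm\partial$ respectively. In particular, $1+T^{\pm1}$ is invertible for small $\tau$.

\begin{lemma}\label{le:sum}
For any symbol $f$ in a simply connected domain, there is a symbol $F$ such that $(T-1)F\approx hf$ and $F'=f-\frac h2f'+O(h^2)$.
\end{lemma}
\begin{proof}
Define the series of $F'$ as $h\partial(e^{h\partial}-1)^{-1}f$. For small $\tau$, this operator is bounded in the algebra $\cA$ of any given disk. So the series is a formal symbol, and Lemma~\ref{le:calc} applies.
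\end{proof}

\section{The asymptotics in the absence of turning points}\label{s:gamma}
\subsection{Bounded solutions to a system}
Let $N$ be an analytic matrix function in a simply connected domain $D$, and let $1$ be an algebraically simple eigenvalue of each $N(z)$. Its spectral projector $\pi$ can be written as $e_0l$, with an analytic column $e_0$ and an analytic row $l$ such that
\begin{equation}\label{par}
le_0=1,\qquad le_0'=0.
\end{equation}
Indeed, it suffices to transport an eigenvector by the equation $e_0'=[\pi',\pi]e_0$. The next statement is in the spirit of the Gevrey theory of equations with a small step developed in~\cite{FrS}.

\begin{proposition}\label{pro:slow}
\begin{enumerate}
\item There is a symbol $\Phi^\circ$ with leading term $e_0$ such that $T\Phi^\circ\approx N\Phi^\circ$.
\item If $\Phi$ is analytic, $\Phi=O(1)$ and $T\Phi\approx N\Phi$, then $\Phi\approx C(h)\Phi^\circ$.
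\item If $N(z_0)$ is invertible, then, in a neighborhood of $z_0$ independent of $h$, there is an analytic solution to $T\Phi=N\Phi$ with $\Phi\approx\Phi^\circ$.
\item If the other eigenvalues of $N$ lie in the open unit disk, the products $N(z+jh)\cdots N(z+h)N(z)$ are uniformly bounded as long as $[z,z+jh]$ stays in a compact subset of $D$.
\end{enumerate}
The estimates are locally uniform in $N$. The functions in (1) and (3) can be chosen to depend analytically on $N$.
\end{proposition}
\begin{proof}
(1) Consider the equations $Ne=\omega\,Te$ and $le=1$ for a column $e$ and a scalar $\omega$, over the algebra $\cA$ of a disk relatively compact in $D$. For $\tau=0$, they have the solution $(e_0,1)$. The linearization
$(\dot e,\dot\omega)\mapsto((N-1)\dot e-\dot\omega e_0,\;l\dot e)$
is the multiplication by an invertible analytic matrix. So the implicit function theorem gives a solution for a small $\tau>0$, analytic in $N$. The same invertibility shows that the solution in formal series in $h$ with leading term $(e_0,1)$ is unique. Hence, $e$ and $\omega$ are formal symbols in the whole of $D$.

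By~\eqref{par}, $1=\omega\,l\,Te=\omega(1+O(h^2))$. Lemma~\ref{le:sum} gives a symbol $\theta=O(h)$ with $(T-1)\theta\approx\ln\omega$. We set $\Phi^\circ=\exp(\theta)\,e$.

(2) An analytic function $F=O(1)$ is negligible if, on each compact set and for some $K$ independent of $h$,
\begin{equation}\label{iter}
|F(z)|\le\tfrac12\max_{|\zeta-z|\le Kh}|F(\zeta)|+O(e^{-c/h}).
\end{equation}
To see this, iterate~\eqref{iter} a number of times proportional to $1/h$.

Write $\Phi=ue+f$ with $u=l\Phi$, so that $lf=0$. The equation reads
\begin{equation}\label{split}
(Tu-\omega u)\,Te+Tf\approx Nf.
\end{equation}
Applying $1-T(el)$, we get $Tf\approx N_1f$ with $N_1=N-\pi+O(h)$. The matrix $1-N_1$ has a bounded inverse. So $|f|\le C|(T-1)f|+O(e^{-c/h})$. By the Cauchy estimate, $f$ satisfies~\eqref{iter} with $K=2C+1$. Thus $f\approx0$.

Now~\eqref{split} shows that $\tilde u=u\exp(-\theta)$ satisfies $T\tilde u\approx\tilde u$, i.e., $\int_0^1\tilde u'(z+th)\,dt\approx0$. Therefore, $\tilde u'(z)\approx\int_0^1(\tilde u'(z)-\tilde u'(z+th))\,dt$, and $\tilde u'$ satisfies~\eqref{iter} with $K=3$. Hence $\tilde u\approx C(h)$.

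(3) Let $z_0=0$ and $N_0=N(0)$. Fix $\vartheta\in\R$ so that the ray $e^{i\vartheta}[0,\infty)$ contains no eigenvalue of $N_0$. Then
\begin{equation}\label{res}
|(e^{i\vartheta+h\xi}-N_0)^{-1}|\le C/(1+e^{h\xi}),\qquad\xi\in\R.
\end{equation}
We look for $\Phi=\Phi^\circ+e^{i\vartheta z/h}u$. The equation becomes
\begin{equation*}
e^{i\vartheta}Tu-Nu=f,\qquad f=e^{-i\vartheta z/h}(N-T)\Phi^\circ.
\end{equation*}
Let $\chi$ be a smooth function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $\chi_r(iy)=\chi(y/r)$. On $i\R$, we solve
\begin{equation}\label{cut}
(e^{i\vartheta}T-N_0)u=\chi_r(N-N_0)u+\chi_rf,\qquad u(z)=\int_\R e^{\xi z}\hat u(\xi)\,d\xi,
\end{equation}
in the Wiener algebra, with the norm $\int|\hat u|\,d\xi$. This norm is dilation invariant. So, for an analytic $F$, the norm of $\chi_rF$ is at most $C\sup_{|z|<3r}|F|$, with $C$ independent of $r$. For a small fixed $r$, estimate~\eqref{res} and the Neumann series give a solution to~\eqref{cut} with
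$\int(1+e^{h\xi})|\hat u|\,d\xi\le Ce^{(Cr-c)/h}$.

Thus, $u$ is continuous for $0\le\re z\le h$ and analytic inside this strip. It satisfies the required equation on $[-ir,ir]$. Using this equation and Morera's theorem, we continue $u$ analytically to the square $|\re z|,|\im z|<r$. This takes $O(r/h)$ steps, so the bound keeps the same form. For $r$ small, $e^{i\vartheta z/h}u$ is negligible. The same $N_0$, $\vartheta$ and $r$ serve for all nearby $N$, which gives the analytic dependence.

(4) Choose $k$ so that $|N^k(1-\pi)|\le1$ on the compact set. Define the norms $|x|_z=|\pi x|+\sum_{j=0}^{k-1}|N^j(1-\pi)x|$, the matrices being taken at $z$. They are uniformly equivalent to $|x|$, and one has $|N(z)x|_z\le|x|_z$ and $|x|_{z+h}\le(1+Ch)|x|_z$. The claim follows.
\end{proof}

\subsection{Systems with poles}
We deduce Theorem~\ref{th:gamma} from its analog for systems $T\Psi=M\Psi$ of any size. Let $M=\lambda N$ in $S$, where $N$ is as in Proposition~\ref{pro:slow}(4), and
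\begin{equation*}
\lambda(z)=e^{\ell(z)}\prod_j(z_j-z)^{-m_j}.
\end{equation*}
Here, $\ell$ is analytic in $S$, the product is finite, $m_j\in\Z$ and $z_j\in S\setminus S_-$. Put $G=\prod_j\Gamma_h(z-z_j)^{m_j}$.

\begin{theorem}\label{th:sys}
There is a symbol $\Theta^\circ$ in $S$ with leading term $e_0$ and the following property. Let
$\Psi=G\exp\bigl(\frac1h\int_{z_0}^z\ell\,d\zeta-\frac\ell2\bigr)\,\Theta$
be a solution such that $\Theta$ is analytic and $O(1)$ in $S_-$. Then $\Theta$ is analytic in $S$, and $\Theta\approx C(h)\Theta^\circ$ in $S$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:sum}, there is a symbol $\Lambda=\int_{z_0}^z\ell\,d\zeta-\frac h2\ell+O(h^2)$ with $(T-1)\Lambda\approx h\ell$. Define $\Phi$ by $\Psi=Ge^{\Lambda/h}\Phi$. It differs from $\Theta$ by a scalar symbol with leading term $1$. As $T\Gamma_h=-\Gamma_h/z$, one has
\begin{equation*}
T\Phi=e^{\ell-(T-1)\Lambda/h}N\Phi.
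\end{equation*}
The coefficient is analytic, and the scalar factor is negligibly close to $1$. So $\Phi$ continues analytically to the right, and it stays bounded by Proposition~\ref{pro:slow}(4). It remains to apply Proposition~\ref{pro:slow}(2).
\end{proof}

\subsection{The proof of Theorem~\ref{th:gamma}}
Equation~\eqref{main} is equivalent to the system $T\Psi=M\Psi$ with
\begin{equation}\label{M}
\Psi=\begin{pmatrix}\psi\\T^{-1}\psi\end{pmatrix},\quad
M=\begin{pmatrix}-v&-1\\1&0\end{pmatrix}=\frac1\mu N,\quad
N=\begin{pmatrix}1+\mu^2&-\mu\\\mu&0\end{pmatrix},
\end{equation}
where $\mu=e^{-ip}$. The map $\mu\mapsto-\mu-1/\mu$ takes the unit disk conformally onto the complement of $[-2,2]$ in the Riemann sphere. So $\mu$ is analytic in $S$, $|\mu|<1$, and $\mu$ has the same zeros as $B$, with the same orders. Hence $B/\mu=e^\ell$, where $\ell=\Xi'$ is analytic in $S$. Moreover, $2iB\sin p=e^\ell(1-\mu^2)$ has no zeros. This proves the first statement.

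The eigenvalues of $N$ are $1$ and $\mu^2$. The vectors
\begin{equation*}
e_0=(1-\mu^2)^{-1/2}\,(1,\mu)^{\rm t},\qquad l=(1-\mu^2)^{-1/2}\,(1,-\mu)
\end{equation*}
satisfy~\eqref{par}. By Stirling's formula, in $S_-$,
\begin{equation}\label{stir}
Ge^{\Xi/h}=e^{\frac ih\int_{z_0}^zp\,d\zeta}\,(1+O(h))\prod\sqrt{z_j-z}.
\end{equation}
So Theorem~\ref{th:sys} applies to $e^{-\Xi(z_0)/h}\Psi$. The first component of $e^{-\ell/2}e_0$ is $(2iB\sin p)^{-1/2}$. Absorbing a numerical factor into $C(h)$ and comparing~\eqref{stir} with~\eqref{st}, we get~\eqref{eq:gamma} with $C(h)\to1$. Finally, $\mu$ and $\ell$ depend continuously on the parameter, and this gives the uniformity.\qed

\subsection{Regular domains}
In a simply connected regular domain, $\mu^2\ne0,1$ for any branch $p$. So statements (1)--(3) of Proposition~\ref{pro:slow} apply to the matrix $N$ in~\eqref{M}. The above substitution, with $G=1$ and $\ell=ip$, gives the next corollary. (In (3), one includes the factor $e^{\ell-(T-1)\Lambda/h}\approx1$ in $N$, which does not affect the proof.)

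\begin{corollary}\label{cor:reg}
In a simply connected regular domain, there is a symbol $\Sigma=i\int_{z_0}^zp\,d\zeta-\frac h2\ln\sin p+O(h^2)$ with the following property. If $f$ is analytic,
\begin{equation*}
e^{-\Sigma/h}f=O(1)\quad\text{and}\quad e^{-\Sigma/h}(T+T^{-1}+v)f\approx0,
\end{equation*}
then $e^{-\Sigma/h}f\approx C(h)$. Near $z_0$, there is a solution with the standard behavior. This solution and $\Sigma$ depend analytically on $v$, and the estimates are locally uniform in $v$.
\end{corollary}

\section{The formal reduction to the model}\label{s:formal}
We return to the setting of section~\ref{ss:cluster}.

\subsection{A commutation formula}
Given $U$ and $g$, we set
\begin{gather}
\eta=(1+T)^{-1}(T-1)(gU),\qquad\cL g=\frac2h\Bigl(B\,(T-T^{-1})(Bg)-U\eta\Bigr),\label{L}\\
X=\begin{pmatrix}\eta&g\\gU^2-2B\,(T+T^{-1})(Bg)&-\eta\end{pmatrix}.\label{X}
\end{gather}
We also define the operators
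\begin{equation*}
H=B(T+T^{-1})+U,\qquad\cD=B(T-T^{-1}),\qquad\cP=g\cD+\eta.
\end{equation*}

\begin{lemma}\label{le:comm}
Let $U$, $g$ and $\eta$ be symbols such that $(1+T)\eta\approx(T-1)(gU)$, and let $HY=0$. Then, up to negligible multiples of $TY$ and $T^{-1}Y$,
\begin{equation*}
H\cP Y=-h(\cL g)\,Y,\qquad
\begin{pmatrix}\cP Y\\\cD\cP Y\end{pmatrix}=X\begin{pmatrix}Y\\\cD Y\end{pmatrix}.
\end{equation*}
\end{lemma}
\begin{proof}
We eliminate $T^{\pm2}Y$ by means of the equation and use the relation for $\eta$. Up to the indicated terms, this gives
\begin{equation*}
T^{\pm1}\cP Y=\mp2\,\bigl(T^{\pm1}(Bg)\bigr)\,Y-(\eta\pm gU)\,T^{\pm1}Y.
\end{equation*}
It remains to take the sum and the difference of these two formulas, multiply them by $B$, and use $B(T+T^{-1})Y=-UY$.
\end{proof}

Thus, $\partial_qU=\cL g$ is the compatibility condition for the equations $HY=0$ and $h\partial_qY=\cP Y$. It is a Lax equation of the kind familiar from the Toda lattice.

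\subsection{Polynomial solutions to the compatibility condition}
We work in $\cA$. All the objects below depend analytically on $(\tau,\Pi,z_1,\dots,z_m)$ near $(0,V_*,0,\dots,0)$. By the {\it base point} we mean these values, with the remaining variables equal to zero.

For $\tau=0$, one has $\eta=0$ and $\cL g=\Delta g'+\frac12\Delta'g$, where $\Delta=4B^2-U^2$. Write $\Delta_*=z^nu^2$, where $u$ has no zeros in $|z|\le2R$. At the base point, $\cL$ equals
\begin{equation*}
\cL_*g=z^{n-1}u\,(z\partial+n/2)(ug).
\end{equation*}
By Lemma~\ref{le:alg}, the map
\begin{equation}\label{iso}
\cA^1\times\cC^{n-1}\to\cA,\qquad(g,f)\mapsto\cL_*g-\sum_{j=1}^{n-1}f_jz^{j-1},
\end{equation}
is an isomorphism. The analytic solution $g_*$ to $\cL_*g_*=z^{n-1}$ satisfies $g_*(0)=2/(nu(0)^2)$. We take $R$ so small that $g_*$ has no zeros in $|z|\le R$. If $v_*$ is constant, so are $u$ and $g_*$, and $R$ is arbitrary.

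\begin{proposition}\label{pro:lax}
Near $0\in\C\times\C^{n-1}$, there is an analytic map $(q,\beta)\mapsto(\alpha,g)\in\cC^n\times\cA^1$ such that, with $U$ given by~\eqref{model},
\begin{enumerate}
\item $\partial_qU=\cL g$, and $\alpha(0,0)=0$;
\item at the base point, $g$ is invertible in $\cA^1$, and the derivatives $\partial U/\partial\beta_j$ form a basis of the polynomials of degree at most $n-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
As~\eqref{iso} is an isomorphism, for small $\alpha\in\cC^n$, the equation
$\cL g-\sum_{j<n}f_jz^{j-1}=z^{n-1}$
has a unique solution $(g,f)$. It is analytic in $\alpha$ and in the parameters. We define $\alpha(q,\beta)$ by solving, in the Banach space $\cC^n$, the Cauchy problem
\begin{equation*}
\partial_q\alpha=(f(\alpha),1),\qquad\alpha|_{q=0}=(\beta,0).
\end{equation*}
This gives (1). At the base point, $g=g_*$ and $\partial U/\partial\beta_j=z^{j-1}$.
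\end{proof}

From now on, we use only the properties listed in this proposition.

\subsection{The substitution $q=q(z)$}\label{ss:subst}
Now $U$ and the entries of $X$ are analytic functions of $(q,\beta)$ with values in $\cA$. In their Taylor series, we can substitute small elements $q\in\cA^1$ and $\beta\in\cC^{n-1}$. Put $q_\pm=T^{\pm1}q$ and define the matrices $R_\pm(t)$ by
\begin{equation}\label{R}
\frac{dR_\pm}{dt}=\frac{q_\pm-q}h\,X\bigl(q+t(q_\pm-q),\beta\bigr)R_\pm,\qquad R_\pm(0)=1.
\end{equation}
Next, define $a_\pm$, $b_\pm$, $\theta$ and $\cV$ by
\begin{gather}
(a_\pm,\,\pm b_\pm)=\tfrac12\bigl(-U(q_\pm,\beta),\,\pm1\bigr)R_\pm(1),\label{ab}\\
\theta=(1+T^{-1})^{-1}\ln\frac{b_-}{b_+},\qquad
\cV(q,\beta)=-e^\theta\Bigl(a_++a_-\frac{b_+}{b_-}\Bigr).\label{V}
\end{gather}
The elements $b_\pm$ are close to $1/2$. So $\cV$ is an analytic map from a neighborhood of zero in $\cA^1\times\cC^{n-1}$ to $\cA$. We shall see in section~\ref{ss:approx} that $\cV/B$ is the potential produced by the substitution.

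\begin{proposition}\label{pro:inv}
For a small fixed $\tau>0$ and all $(V,\Pi,B)$ close to $(V_*,V_*,B_*)$, the equation $\cV(q,\beta)=V$ has a unique small solution. It is analytic in the data, and its norm is $O(\|V-\Pi\|)$.
\end{proposition}
\begin{proof}
For $\tau=0$, one has $X=g\left(\begin{smallmatrix}0&1\\-\Delta&0\end{smallmatrix}\right)$ and $R_\pm(1)=\exp(\pm q'X)$. Hence, $a_+=a_-$, $b_+=b_-$, $\theta=0$, and
\begin{equation}\label{V0}
\cV=U\cos\bigl(q'g\sqrt\Delta\bigr)+\sqrt\Delta\,\sin\bigl(q'g\sqrt\Delta\bigr).
\end{equation}
As $\partial_qU=\cL g$, the differential of $\cV$ at the base point is
\begin{equation*}
(\dot q,\dot\beta)\mapsto(\cL_*g)\dot q+\Delta_*g\,\dot q'+\partial_\beta U\cdot\dot\beta=\cL_*(g\dot q)+\partial_\beta U\cdot\dot\beta.
\end{equation*}
It is an isomorphism by~\eqref{iso} and Proposition~\ref{pro:lax}(2). So the implicit function theorem applies. The last claim holds because $\cV(0,0)=\Pi$ for all $\tau$.
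\end{proof}

We now fix $\tau$ and regard all the series constructed above as symbols. Their identities hold up to negligible errors, by Lemma~\ref{le:calc}. The leading terms obey the formulas obtained for $\tau=0$. In particular, $\theta=O(h)$, and there is a symbol $\chi=O(h)$ with $(T-1)\chi\approx h\theta$. By~\eqref{V},
\begin{equation}\label{chi}
(T-T^{-1})\chi\approx h\ln(b_-/b_+).
\end{equation}

\section{The asymptotics near a cluster}\label{s:cluster}
Here we prove Theorem~\ref{th:cluster}. Dividing by a constant, we assume that $\psi(z_0)=1$.

\subsection{The growth of solutions}
Let $L(x)=\int_{z_0}^x|\im p_*|\,dx$ for $z_0\le x\le0$. This function is continuous, as $p_*$ has at most a logarithmic singularity at $0$. We extend it continuously by constants to $\R$ and write $L(z)=L(\re z)$. Let
\begin{equation*}
Q=\{z:\ z_0-\delta\le\re z\le2\delta,\ |\im z|\le2\delta\}.
\end{equation*}
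We call a point {\it good} if its distance to each of the sets $z_j+h\Z$ is at least $h^2$.

\begin{lemma}\label{le:growth}
Fix $\sigma>0$. If $\delta$, $\|V-V_*\|$ and the $|z_j|$ are small enough, then, for good points $z$ and $z'=z+kh$ of $Q$, $k\ge1$,
\begin{equation}\label{upper}
|M(z'-h)\cdots M(z+h)M(z)|\le e^{(L(z')-L(z)+\sigma)/h}.
\end{equation}
Moreover, at good points with $|z|\le2\delta$,
\begin{equation}\label{lower}
|\psi(z)|+|\psi(z-h)|\ge e^{(L(0)-\sigma)/h}.
\end{equation}
\end{lemma}
\begin{proof}
Take a small $x_1<0$, and let $\delta<|x_1|$. To the right of $x_1$, we use $|M|\le C/|B|$. There are at most $3|x_1|/h+1$ such factors. For each $j$, the distances from their arguments to $z_j$, in increasing order, are at least $h^2,h^2,h,h,2h,2h,\dots$ So the logarithm of the norm of their product is at most $C|x_1\ln|x_1||/h+C\ln(1/h)$. For a suitable $x_1$, this is less than $\sigma/(2h)$.

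On $[z_0,x_1]$, the matrix $M_*$ corresponding to $v_*$ is bounded and unimodular. By the Cayley--Hamilton theorem, $|M_*(x)^k|\le Ck\,e^{k|\im p_*(x)|}$. Given $\sigma'>0$, fix $k$ such that $2Ck\le e^{k\sigma'}$. If the perturbation, $\delta$ and $h$ are small, a block of $k$ consecutive factors located near $x$ has norm at most $e^{k(|\im p_*(x)|+\sigma')}$. Multiplying these bounds, we obtain a Riemann sum for $L$ in the exponent. For $\sigma'$ small, this proves~\eqref{upper}.

A matrix in $SL(2,\C)$ and its inverse have the same norm. So~\eqref{upper} also bounds the decay of $\Psi$. We use it with $\sigma/3$ in place of $\sigma$. If $\im p_*$ vanishes identically, then $L=0$, and~\eqref{lower} follows from the standard behavior near $z_0$. Otherwise, take $x_2\in(z_0,0)$ with $L(0)-L(x_2)<\sigma/6$. We apply Theorem~\ref{th:gamma} with $m=0$ in a thin rectangle around $[z_0,x_2]$. It gives $|\Psi(z)|\ge e^{(L(x_2)-\sigma/6)/h}$ for $z\in Q$ with $|\re z-x_2|\le h$, once $\delta$ and the perturbation are small. Starting from these points, we again get~\eqref{lower}.
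\end{proof}

The negligible errors that we use below are estimated on fixed compact sets. They are $O(e^{-c/h})$ with a $c$ that is not affected by decreasing $\varepsilon$ and $\delta$. We choose $\sigma$ much smaller than $c$, and then choose $\delta$ and $\varepsilon$.

We write $f\lesssim F$ if $|f|\le e^{K\sigma/h}F$ at the good points of $Q$, where $K$ is an absolute constant. When needed, we shorten $Q$ by a few steps $h$. Factors such as $h^{-2m}$ and $e^{C(\varepsilon+\delta)/h}$ are absorbed in this notation. By variation of constants, \eqref{upper} gives the following principle for any $c\ge0$:
\begin{equation}\label{duh}
\left.\begin{aligned}
&(B(T+T^{-1})+V)f\lesssim e^{(L-c)/h},\\
&f\lesssim e^{-c/h}\ \text{ for }|\re z-z_0|\le\delta
\end{aligned}\right\}\quad\Longrightarrow\quad f\lesssim e^{(L-c)/h}.
\end{equation}
It also holds with $U$ in place of $V$ if $(q,\beta)=O(\varepsilon)$. The estimates in $Q$ below refer to such $(q,\beta)$.

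\subsection{A differential equation for the model solution}\label{ss:ode}
In this subsection, $q$ and $\beta$ are independent variables. Let
\begin{equation*}
I(z,q,\beta)=\frac{J(z,\alpha)}{J(z_0,\alpha)},\quad\alpha=\alpha(q,\beta,h),\qquad\gamma(q,\beta,h)=(\cP I)|_{z=z_0}.
\end{equation*}
By Corollary~\ref{cor:reg}, in $D_0$ and up to a negligible relative error, $I$ equals
\begin{equation}\label{I}
\exp\bigl((\Sigma(z,\alpha,h)-\Sigma(z_0,\alpha,h))/h\bigr).
\end{equation}
So $\gamma$ is a symbol. Also, $I\lesssim e^{L/h}$ by~\eqref{duh}. Consider
\begin{equation*}
E=h\partial_qI-\cP I+\gamma I.
\end{equation*}
By~\eqref{I} and the Cauchy estimate in $q$, one has $E/I=O(1)$ in $D_0$. Since $I(z_0)=1$, one has $E(z_0)=0$.

Differentiating $HI=0$, we get $H(h\partial_qI)=-h(\partial_qU)I$. By Lemma~\ref{le:comm} and Proposition~\ref{pro:lax}, $HE$ is therefore a combination of $I$ and $T^{\pm1}I$ with negligible coefficients. Corollary~\ref{cor:reg} gives $E/I\approx E(z_0)=0$ in $D_0$. Then~\eqref{duh} gives $E\lesssim e^{(L-c)/h}$.

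Put
\begin{equation}\label{Y}
Y=\exp\Bigl(\frac1h\int_0^q\gamma\,dq\Bigr)I,\qquad{\mathbf Y}=(Y,\cD Y)^{\rm t}.
\end{equation}
We call an expression {\it small} if it is $\lesssim e^{(L-c)/h}$ and if, in $D_0$, its ratio to $Y$ is negligible. We have shown that $h\partial_qY-\cP Y$ is small. By Lemma~\ref{le:comm},
\begin{equation}\label{ode}
h\partial_q{\mathbf Y}-X{\mathbf Y}\quad\text{is small}.
\end{equation}

\subsection{An approximate solution}\label{ss:approx}
Now let $q=q(z,h)$ and $\beta=\beta(h)$ be the symbols from Proposition~\ref{pro:inv}. They are $O(\varepsilon)$. Let $y$ and $y_1$ be the components of ${\mathbf Y}(z,q(z,h),\beta)$. The model equation gives
\begin{equation*}
B(z)\,y(z\pm h)=\tfrac12\bigl(-U(z,q_\pm,\beta),\,\pm1\bigr)\,{\mathbf Y}(z,q_\pm,\beta).
\end{equation*}
We integrate~\eqref{ode} from $q$ to $q_\pm$ with $z$ fixed. This segment has length $O(h)$, so, for $z\in D_0$, the function $Y$ changes along it by a bounded factor. In view of~\eqref{R} and~\eqref{ab}, up to small terms,
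\begin{equation*}
B\,T^{\pm1}y=a_\pm y\pm b_\pm y_1,\quad\text{and so}\quad
B\Bigl(\frac{Ty}{b_+}+\frac{T^{-1}y}{b_-}\Bigr)=\Bigl(\frac{a_+}{b_+}+\frac{a_-}{b_-}\Bigr)y.
\end{equation*}
Define $\tilde\psi=C(h)e^{\chi/h}y$, with $C(h)=e^{O(\varepsilon)/h}$ chosen so that $\tilde\psi(z_0)=1$. By~\eqref{chi}, the coefficients of $T\tilde\psi$ and $T^{-1}\tilde\psi$ in the last equation agree up to a negligible relative error. Using~\eqref{V} and $\cV\approx V$, we obtain
\begin{equation}\label{resid}
(B(T+T^{-1})+V)\tilde\psi\lesssim e^{(L-c)/h}.
\end{equation}
In $D_0$, the ratio of the left hand side to $\tilde\psi$ is negligible.

The function $\tilde\psi$ is the right hand side of~\eqref{eq:cluster} with
\begin{equation*}
\alpha(z,h)=\alpha(q(z,h),\beta(h),h),\qquad
\phi(z,h)=\chi(z,h)-\chi(z_0,h)+\int_{q(z_0,h)}^{q(z,h)}\gamma\,dq.
\end{equation*}
By~\eqref{I}, the series of $\gamma$ does not depend on $J$. Replacing $\phi$ by its truncated series changes $\tilde\psi$ by a factor negligibly close to $1$. So $\phi$ can be taken independent of $J$.

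\subsection{Completing the proof of Theorem~\ref{th:cluster}}
By~\eqref{I}, in $D_0$ one has $\tilde\psi=e^{\tilde\Sigma/h}$, where $\tilde\Sigma$ is a symbol with $\tilde\Sigma_0(z_0)=0$ and $\tilde\Sigma_0'=ip_*+O(\varepsilon)$. Letting $h\to0$ in the equation for $\tilde\psi$, we find $2\cosh\tilde\Sigma_0'+v=0$. So $\tilde\Sigma_0'=ip$. Thus, Corollary~\ref{cor:reg} applies to both $\tilde\psi$ and $\psi$, and
\begin{equation}\label{match}
\tilde\psi/\psi\approx1\quad\text{in }D_0.
\end{equation}
By~\eqref{duh} and~\eqref{resid}, $\psi-\tilde\psi\lesssim e^{(L-c)/h}$. We take $\sigma$ so small that $(K+1)\sigma\le c/2$. Then~\eqref{lower} gives, at good points with $|z|\le3\delta/2$,
\begin{equation}\label{good}
|\psi(z)-\tilde\psi(z)|\le e^{-c/(2h)}\bigl(|\psi(z)|+|\psi(z-h)|\bigr).
\end{equation}

It remains to treat the other points. The function $f=\psi/G$ satisfies
\begin{equation*}
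f(z+h)+V(z)f(z)+B(z)B(z-h)f(z-h)=0,
\end{equation*}
so it is analytic in $Q$. Likewise, $J/G$ is analytic in $(z,\alpha)$, and hence $\tilde\psi/G$ is analytic. Any point with $|z|<\delta$ is the center of a circle of radius between $h/4$ and $h/2$ consisting of good points, since the excluded radii have measure $O(h^2)$. On this circle, we divide~\eqref{good} by $G$ and use $|G(z-h)|=|B(z-h)G(z)|\le|G(z)|$. The maximum principle gives~\eqref{eq:cluster}.

Finally, by Rouch\'e's theorem, for $\varepsilon$ small, all the zeros of $B$ and of $4B^2-V^2$ in $|z|<R$ lie in $|z|<\delta$.\qed

\section{The hypergeometric asymptotics}\label{s:hyp}
\subsection{The equations for $W$}
The following ladder relations are classical; compare the factorization method~\cite{IH}.

\begin{lemma}\label{le:W}
One has
\begin{gather}
s\,W(s\pm1,\nu,q)=(s\cos q-\nu\sin q\pm\sin q\,\partial_q)\,W(s,\nu,q),\label{ladder}\\
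\partial_q^2W+(s^2+2s\nu\cot q-\nu^2)W=0.\label{Wode}
\end{gather}
\end{lemma}
\begin{proof}
Put $x=-i\nu$. For $\im q<0$,
\begin{equation*}
W=\sum_{j\ge0}c_j(s)\,e^{i(s-x-2j)q},\qquad c_j(s)=-\frac{s\,\Gamma(j-s)\,(x)_j}{j!\,\Gamma(1-s+x+j)}.
\end{equation*}
With $c_{-1}=0$, the relations~\eqref{ladder} amount to
\begin{align*}
s\,c_j(s+1)&=(s-x-j)\,c_j(s)+(x+j-1)\,c_{j-1}(s),\\
s\,c_j(s-1)&=(s-j)\,c_j(s)+(j+1)\,c_{j+1}(s).
\end{align*}
Both follow from $\Gamma(1+t)=t\Gamma(t)$. Raising $s$ and then lowering it by means of~\eqref{ladder}, one gets~\eqref{Wode}. The identities extend by analytic continuation.
\end{proof}

Adding the two relations~\eqref{ladder}, we see that $W(z/h,\beta/h,q)$ solves~\eqref{main} with the potential $U/B$, where
\begin{equation}\label{U}
B=-z,\qquad U=2z\cos q-2\beta\sin q.
\end{equation}
The corresponding momentum is the function $P$ from~\eqref{Pk}. Differentiating~\eqref{Pk}, we get
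\begin{equation}\label{closed}
\partial_qP=(z+\beta\cot q)/k=\partial_zk.
\end{equation}

\subsection{The standard behavior of $W$}
\begin{lemma}\label{le:Wst}
Uniformly in $z\in D_0$ and in $(q,\beta)$ close to $(q_*,0)$,
\begin{equation*}
W(z/h,\beta/h,q)=C(\beta,h)\sqrt{z/k}\;e^{i\Omega/h}\,(1+O(h)),
\end{equation*}
where $C(\beta,h)\ne0$, and $\Omega(z,q,\beta)$ is analytic, with $\partial_z\Omega=P$ and $\partial_q\Omega=k$.
\end{lemma}
\begin{proof}
We consider~\eqref{Wode}, i.e., $h^2\partial_q^2W+k^2W=0$, on the ray going from $q$ vertically downwards. There, the cotangent is bounded and tends to $i$ exponentially fast. So $\re k<0$ and $k\to z+i\beta$. Thus, $\re(i\int k\,dq)$ decreases to $-\infty$ along the ray, and the integral $\mathcal I=\int|k^{-1/2}\partial_q^2k^{-1/2}|\,|dq|$ over the ray is uniformly bounded.

Under these conditions, the Liouville--Green theorem~\cite[Chapter 6, Theorem 11.1]{Ol} provides a solution $k^{-1/2}e^{\frac ih\int k\,dq}(1+r)$, where $|r|\le e^{h\mathcal I}-1$ and $r\to0$ at infinity. It is the only decaying solution up to a constant factor. At infinity,
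\begin{equation*}
W\sim\frac{\Gamma(1-z/h)}{\Gamma(1-(z+i\beta)/h)}\,e^{i(z+i\beta)q/h}.
\end{equation*}
So $W$ is a multiple of this solution. Stirling's formula gives the stated representation with
\begin{equation*}
i\Omega=(z+i\beta)\bigl(\ln(-z-i\beta)+iq\bigr)-z\ln(-z)+i\int_{q-i\infty}^q(k-z-i\beta)\,dq.
\end{equation*}
Clearly, $\partial_q\Omega=k$. By~\eqref{closed}, $\partial_z\Omega-P$ does not depend on $q$. As $e^{iP}=\cos q+(ik-\beta)z^{-1}\sin q$, both $P-q$ and $\partial_z\Omega-q$ tend to $-i\ln(1+i\beta/z)$ along the ray. Hence $\partial_z\Omega=P$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:hyp}}
By Remark~\ref{rem:scale}, we can apply the proof of Theorem~\ref{th:cluster} with $B=-z$, $\Pi=V_*=2z\cos q_*$ and $n=2$. We move the origin of the variable $q$ to $q_*$, take $U$ from~\eqref{U}, and set $g=-1/(2\sin q)$. Then~\eqref{L} gives
\begin{equation*}
\eta=-\tfrac h2\cot q,\qquad\cL g=-2z\sin q-2\beta\cos q=\partial_qU.
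\end{equation*}
So this family has the properties listed in Proposition~\ref{pro:lax}. The map $(q,\beta)\mapsto\alpha$ is locally invertible, and $z/k=\sin q/\sin P$. By Lemma~\ref{le:Wst}, the function $Z=W(z/h,\beta/h,q)/\sqrt{\sin q}$ is therefore a model solution, up to a factor independent of $z$.

Subtracting the relations~\eqref{ladder}, we find that $h\partial_qZ=\cP Z$. Hence $\gamma=h\partial_q\ln Z|_{z=z_0}$, and the function $Y$ in~\eqref{Y} equals $Z$ times a factor depending only on $\beta$ and $h$. This proves~\eqref{eq:hyp}, with $A$ a constant multiple of $e^{\chi/h}/\sqrt{\sin q}$. It is a symbol because $\chi=O(h)$.

Next, we check the parity. The change $\tau\to-\tau$ interchanges $T$ and $T^{-1}$, and it replaces $X$ by $-\sigma_3X\sigma_3$, where $\sigma_3={\rm diag}(1,-1)$. By~\eqref{R} and~\eqref{ab}, it interchanges $(a_+,b_+)$ and $(a_-,b_-)$. It thus replaces $\theta$ by $\theta-\ln(b_-/b_+)$ and leaves $\cV$ unchanged. Consequently, $\cV$ commutes with the isometry $\hbar\to-\hbar$ of $\cA$. By the uniqueness in Proposition~\ref{pro:inv}, the series of $q$ and $\beta$ are even.

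Finally, we compute the leading terms. Near $|z|=R/2$, one has $U=-2B\cos P$, and one can take $\sqrt\Delta=2B\sin P$, so that $g\sqrt\Delta=k$. Then~\eqref{V0} reads $\cos(P+kq_0')=\cos p$. Both arguments are close to $q_*$, so they are equal.

By~\eqref{closed}, the form $P\,dz+k\,dq$ is closed. Deforming $q_0(z)$ to $q_*$, we get
\begin{equation*}
\oint p\,dz=\oint P(z,q_*,\beta_0)\,dz=2\pi i\beta_0,
\end{equation*}
since $P=q+\beta/z+O(z^{-2})$ as $z\to\infty$.

As $q-q_0$ and $\beta-\beta_0$ are $O(h^2)$, Lemma~\ref{le:Wst}, \eqref{match} and~\eqref{st} show that $A_0\sqrt{z/k}$ is a constant multiple of $1/\sqrt{\sin p}$ in $D_0$. We normalize $A$ so that this constant is $1$ and continue the identity along the circle. This proves~\eqref{lead}.\qed

\end{document}
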